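\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The time of fixation in Glauber dynamics]{The time of fixation in zero-temperature Glauber dynamics in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 82C20, 60C05}
\keywords{Glauber dynamics, fixation, bootstrap percolation, spectral gap}

\begin{document}

\begin{abstract}
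In zero-temperature Glauber dynamics on $\Z^d$, each spin repeatedly adopts the majority sign among its neighbours, with ties broken at random. Suppose that the spins are initially independent, each being $+$ with probability close to~$1$. In 2002, Fontes, Schonmann and Sidoravicius showed that the origin is $-$ at time $t$ with probability at most $\exp(-t^{1/d-\varepsilon})$, and that the exponent $1/2$ is correct in the plane. We prove the bound $\exp(-t^{2/3-o(1)})$ for every $d\geq 3$. Thus the exponent $1/d$ is not correct in any of these dimensions, and fixation is strictly faster there than in the plane. The main step is an extremal theorem on the lifetime of an arbitrary set of $-$ spins with a given perimeter. We do not determine the true exponent, which we conjecture to be~$1$.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Zero-temperature Glauber dynamics models a ferromagnet after a sudden quench. Every site of $\Z^d$ carries a spin, $+$ or $-$. Call a site \emph{unstable} if more than $d$ of its $2d$ neighbours disagree with it, \emph{tied} if exactly $d$ do, and \emph{flippable} if it is unstable or tied. Unstable sites change sign at rate~$1$, tied sites change sign at a fixed rate $\alpha\in(0,1]$, and other sites do not change. We identify a configuration with its set of $-$ sites, and write $M_t$ for this set at time~$t$. Under the measure $\P_p$, the initial spins are independent and each is $+$ with probability~$p$. The \emph{fixation time} of the origin is
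\[
T_0:=\sup\{t\geq 0 \,:\, 0\in M_t\},
\]
where $\sup\emptyset=0$.

Arratia~\cite{Arratia} showed that $T_0$ is almost surely infinite when $d=1$ and $0<p<1$, and Nanda, Newman and Stein~\cite{NNS} showed the same when $d=2$ and $p=1/2$. Fontes, Schonmann and Sidoravicius~\cite{FSS} proved that $T_0$ is almost surely finite when $d\geq2$ and $p$ is close to~$1$. Later, Morris~\cite{Morris} showed that any fixed $p>1/2$ suffices when $d$ is large. A positive-temperature version of the result of~\cite{FSS} in the plane was recently obtained by Gheissari and Sly~\cite{GS}.

This paper is about the speed of fixation. It was shown in~\cite{FSS} that, for $\varepsilon>0$, $p$ close to $1$ and $t$ large,
\begin{equation}\label{eq:FSS}
\P_p(0\in M_t)\leq\exp\bigl(-t^{1/d-\varepsilon}\bigr),
\end{equation}
and that when $d=2$ this probability is at least $\exp(-t^{1/2+\varepsilon})$. The behaviour for $d\geq3$ was left open. The bound~\eqref{eq:FSS} becomes weaker as $d$ grows. On the other hand, the droplet heuristics of Huse and Fisher~\cite{HF} for the ordered phase (see also Bodineau and Martinelli~\cite{BM}) suggest that the law $\exp(-\sqrt t\,)$ is special to the plane, and that relaxation in higher dimensions is faster. As far as we know, it had not been decided whether fixation for $d\geq3$ is faster or slower than for $d=2$. We show that it is faster.

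The closest work since~\cite{FSS} concerns a single cube of $-$ spins, of side~$L$. Caputo, Martinelli, Simenhaus and Toninelli~\cite{CMST} for $d=3$, and Lacoin~\cite{Lacoin} for $d\geq4$, proved that such a cube typically disappears by time $L^2(\log L)^{O(1)}$. It was also proved in~\cite{CMST} that in the plane the spectral gap, which governs the tail of this time, has order~$1/L$. To bound the tail of $T_0$ one needs to control very long lifetimes rather than typical ones, and to do so for sets of every shape.

We adapt an extremal question from the work of Bollob\'as, Holmgren, Smith and Uzzell~\cite{BHSU} on the time of $d$-neighbour bootstrap percolation from a dense initial set, a process in which the minority can only shrink. They turned the probabilistic problem into an extremal one: how many minority sites does it take to keep the origin in the minority until time~$t$? They solved this by double counting, one layer at a time. They then combined the answer with a count of configurations, at a polynomial cost per additional site, and with the independence of distant regions. Our proof has loosely analogous steps. Their extremal lemma does not apply to Glauber dynamics, where the minority can also grow, and so our main task is to replace it.

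Our first main result is the following.

\begin{theorem}\label{th:main}
Let $d\geq3$ and $\alpha\in(0,1]$. There exists $p_0<1$ such that, if $p_0<p<1$ and $t$ is sufficiently large, then
\[
\P_p(T_0>t)\leq\exp\biggl(-\frac{t^{2/3}}{(\log t)^{5d^2}}\biggr).
\]
\end{theorem}

\begin{remark}\label{re:short}
An initial $-$ spin at the origin persists until time $t$ with probability at least $e^{-t}$. The true exponent therefore lies between $2/3$ and~$1$. Theorem~\ref{th:main} separates the dimensions $d\geq3$ from the plane, but it falls short of determining the exponent.
\end{remark}

The extremal theorem is our second main result. The \emph{perimeter} $|\partial M|$ of a finite set $M\subset\Z^d$ is the number of edges joining $M$ to its complement.

\begin{theorem}\label{th:extremal}
Let $d\geq3$ and $\alpha\in(0,1]$. There exist $c,C>0$ such that the following hold for all $t\geq0$.
\begin{enumerate}
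\item[(i)] If $P\geq2$ and $M_0$ is a finite set with $|\partial M_0|\leq P$, then
\[
\P(M_t\neq\emptyset)\leq\exp\bigl(CP\log P-ctP^{-1/2}\bigr).
\]
\item[(ii)] If $L\geq2$ and $M_0=[L]^d$, then
\[
\P(M_t\neq\emptyset)\leq\exp\bigl(CL^{d-1}\log L-ctL^{-2/3}\bigr).
\]
\end{enumerate}
\end{theorem}

By part~(ii), the survival probability of a cube decays at an exponential rate of at least $cL^{-2/3}$, whereas the rate in the plane has order $1/L$.

\begin{remark}
By part~(i), it takes $\Omega((t/\log t)^{2/3})$ sites to keep the origin $-$ at time $t$ with probability $1/2$. The columns that are extremal in~\cite{BHSU} show that $O(t)$ sites suffice: the set $\{0,1\}^{d-1}\times\Z$ has no flippable site, and by Lemma~\ref{le:speed} we may cut it off at distance $O(t)$ from the origin.
\end{remark}

The dynamics may also be run on the discrete torus $\T_n^d$. Let $T(\T_n^d)$ be the first time at which all spins are~$+$.

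\begin{corollary}\label{co:torus}
Let $d$, $\alpha$ and $p$ be as in Theorem~\ref{th:main}. Then, with probability tending to $1$ as $n\to\infty$,
\[
\log n\leq T(\T_n^d)\leq(\log n)^{3/2}(\log\log n)^{8d^2}.
\]
\end{corollary}

Section~\ref{se:tools} collects the probabilistic tools that we need. Section~\ref{se:extremal} contains the combinatorial core of the paper, an inequality which says that no set can keep its perimeter for long. In Section~\ref{se:proofs} we deduce the results stated above, and in Section~\ref{se:open} we discuss what remains open.

\section{Probabilistic tools}\label{se:tools}

We use only one substantial result from the literature, namely the case $\varepsilon=1/(2d)$ of the bound~\eqref{eq:FSS} of Fontes, Schonmann and Sidoravicius~\cite{FSS}.

\begin{theorem}\label{th:FSS}
Let $d\geq2$ and $\alpha\in(0,1]$. There exists $p_0<1$ such that, if $p>p_0$ and $t$ is sufficiently large, then $\P_p(0\in M_t)\leq\exp(-t^{1/(2d)})$.
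\end{theorem}

We construct the dynamics in the usual way. Each site has an independent Poisson clock of rate~$1$, and each ring carries an independent mark, uniform on $[0,1]$. When its clock rings, a site flips if it is unstable, or if it is tied and the mark is at most~$\alpha$.

Write $B_r(x)$ for the $\ell_1$ ball of radius $r$ about $x$, and $B_r=B_r(0)$. Say that $x$ is \emph{$r$-exposed} during a time interval $J$ if there are a walk $x=x_1,x_2,\dots,x_r$ and times $s_1>\dots>s_r$ in $J$ such that the clock of $x_i$ rings at time $s_i$ for each~$i$. This event depends only on the clocks in $B_r(x)$. The next lemma is standard.

\begin{lemma}\label{le:speed}
Let $J=[t_1,t_2]$, and let $r\geq15d(t_2-t_1)$ be a positive integer. Then $x$ is $r$-exposed during $J$ with probability at most $e^{-r}$. If it is not, then its spin at time $t_2$ is determined by the spins in $B_r(x)$ at time $t_1$ and the marked rings in $B_r(x)$ during~$J$.
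\end{lemma}

\begin{proof}
The expected number of choices of a walk and of times as above is at most $(2d(t_2-t_1))^r/r!\leq(2e/15)^r\leq e^{-r}$. For the second statement, compute the spin at $x$ by working backwards in time, looking up the neighbours of a site only when its clock rings. If $x$ is not $r$-exposed, then this computation stays inside $B_r(x)$.
\end{proof}

\section{Extremal results}\label{se:extremal}

Throughout this section $d\geq3$, and $e_1,\dots,e_d$ are the standard basis vectors. Flipping a tied site preserves the perimeter and leaves that site tied, so the move can be undone. Flipping an unstable site reduces the perimeter by at least~$2$. We shall bound from below the rate at which moves of the first kind lead to a move of the second kind.

Call $\Lambda\subset\Z^d$ \emph{closed} if every site outside $\Lambda$ has fewer than $d$ neighbours in~$\Lambda$. If $M\subset\Lambda$ and $\Lambda$ is closed, then every flippable site lies in~$\Lambda$. The following is the well-known perimeter argument from bootstrap percolation (see~\cite{BP}).

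\begin{lemma}\label{le:closure}
Every finite set $M$ with $|\partial M|\leq P$ is contained in a closed set of size at most~$P^2$.
\end{lemma}

\begin{proof}
Every axis-parallel line that meets a finite set $S$ contains a boundary edge of $S$, and a site is determined by the lines through it in directions $e_1$ and~$e_2$. Hence $|S|\leq|\partial S|^2$. Now start from $M$, and add one at a time sites with at least $d$ neighbours in the current set. The perimeter never increases, so we stop at a closed set of size at most $P^2$.
\end{proof}

Fix a finite closed set $\Lambda$ and a number $P\geq2$, and let
\[
\Omega:=\{M\subset\Lambda \,:\, M\neq\emptyset \text{ and } |\partial M|\leq P\}.
\]
Write $M\sim M'$ if the two sets differ by the flip of a tied site. This relation is symmetric, and if $M\in\Omega$ then $M'\in\Omega$. Let $s(M)$ be the number of unstable sites, of either sign, in the configuration~$M$. For $f\colon\Omega\to\R$, set
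\[
\cE(f):=\sum_{M\sim M'}\bigl(f(M)-f(M')\bigr)^2+\sum_{M\in\Omega}s(M)f(M)^2,
\qquad
\|f\|^2:=\sum_{M\in\Omega}f(M)^2,
\]
where the first sum is over unordered pairs in~$\Omega$. The rest of this section is devoted to the following lemma.

\begin{lemma}\label{le:key}
For every $f\colon\Omega\to\R$ we have $\cE(f)\geq10^{-6}P^{-1/2}\|f\|^2$. If $\Lambda=[L]^d$, then also $\cE(f)\geq10^{-6}L^{-2/3}\|f\|^2$.
\end{lemma}

We first explain the idea. A staircase in the plane has one more outer corner than inner corners, and this is why planar droplets shrink (see Chayes, Schonmann and Swindle~\cite{CSS}). Applying this fact to the top two-dimensional layer of $M$ gives only the planar rate. To do better we need the surplus corners of many layers at once, although a corner in a lower layer may be held in place by the layers above it.

We therefore count the corners twice, by layers and by vertical columns. As the top of a column moves through its range, it shows equally many outer and inner corners on average. This is the symmetry behind the tower moves for lozenge tilings of Luby, Randall and Sinclair~\cite{LRS}, which were also used in~\cite{Wilson} and~\cite{CMST}. The difficulty, familiar from the comparison argument of Randall and Tetali~\cite{RT}, is that a long column takes a long time to explore its range by single flips, and we have no control over the lengths of the columns.

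To overcome this we give the layer at depth $z$ a weight proportional to $e^{-z/k}$. (Exponential weights were used for biased surfaces in~\cite{GPR}.) By convexity, a column that can move two or more steps now shows a strict excess of inner corners on average, and this excess pays for its slowness. Only the columns that can move exactly one step cost us anything, and there are at most $P$ of those.

\subsection{Counting corners}\label{se:corners}

The \emph{level} of a site $v$ is the vector $(v_3,\dots,v_d)$. We order levels lexicographically, comparing $v_d$ first and $v_3$ last. The \emph{top level} of a set $M\in\Omega$ is the largest level of a site of~$M$.

Flipping a tied site does not change the top level. Indeed, if the level of $v$ exceeds the top level of $M$, then the only possible neighbours of $v$ in $M$ are the $d-2$ sites $v-e_3,\dots,v-e_d$. Hence $v$ is tied neither in $M$ nor in $M\cup\{v\}$.

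Fix a connected component $\cK$ of the graph $(\Omega,\sim)$. After a translation, every $M\in\cK$ has top level~$0$. For $x\in\Z^2$ and an integer $z\geq0$, we write $(x,z)$ for the site $(x_1,x_2,-z,0,\dots,0)$, and we call $z$ its \emph{depth}. Order $\Z^2$ coordinatewise. For $M\in\cK$, define
\[
h(x)=h_M(x):=\min\{z\geq0 \,:\, (y,z)\in M\text{ for some }y\geq x\},
\]
where $\min\emptyset=\infty$, and let
\[
a(x):=\max\{h(x-e_1),h(x-e_2)\},\qquad b(x):=\min\{h(x+e_1),h(x+e_2)\}.
\]
The function $h$ is non-decreasing, so $a(x)\leq h(x)\leq b(x)$.

The \emph{layer} at depth $z$ is $I_z:=\{x\in\Z^2:h(x)\leq z\}$. It is the down-set generated by a finite non-empty subset of~$\Z^2$. An \emph{outer corner} of $I_z$ is a maximal element of $I_z$, and an \emph{inner corner} is a minimal element of its complement. Thus $x$ is an outer corner of $I_z$ if and only if $h(x)\leq z<b(x)$, and an inner corner if and only if $a(x)\leq z<h(x)$.

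Let $k$ be a positive integer, to be chosen later. Put $\rho:=e^{-1/k}$, with the convention $\rho^\infty=0$, and define
\[
\Delta_x(M):=2\rho^{h(x)}-\rho^{a(x)}-\rho^{b(x)}.
\]

\begin{lemma}\label{le:count}
For every $M\in\cK$, only finitely many of the $\Delta_x(M)$ are non-zero, and
\[
\sum_{x\in\Z^2}\Delta_x(M)=1.
\]
\end{lemma}

\begin{proof}
If the outer corners of $I_z$ are $(u_1,w_1),\dots,(u_j,w_j)$ with $u_1<\dots<u_j$, then its inner corners are $(u_i+1,w_{i+1}+1)$ for $1\leq i<j$. Since $M$ is finite, there are only finitely many distinct layers.

Give each outer corner of $I_z$ the weight $\rho^z-\rho^{z+1}$, and each inner corner the negative of this weight. Counting by layers, the total weight is $\sum_{z\geq0}(\rho^z-\rho^{z+1})=1$. Counting by columns, the total weight at $x$ is $(\rho^{h(x)}-\rho^{b(x)})-(\rho^{a(x)}-\rho^{h(x)})=\Delta_x(M)$.
\end{proof}

The set $M$ may be far from monotone, so the layers may contain many points that do not correspond to sites of~$M$. The next lemma shows that the highest outer corner in each column does correspond to a site of $M$, and that this site can be removed.

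\begin{lemma}\label{le:step}
Let $M\in\cK$ and $x\in\Z^2$ satisfy $h(x)<b(x)$. Then the site $v=(x,h(x))$ belongs to $M$ and is flippable. If $v$ is tied, then $M'=M\setminus\{v\}$ belongs to $\cK$, and
\[
h_{M'}(x)=h_M(x)+1,\qquad h_{M'}(y)=h_M(y)\quad\text{for all }y\neq x.
\]
\end{lemma}

\begin{proof}
Every site $(y,z)\in M$ with $y\geq x$ and $y\neq x$ has $z\geq b(x)>h(x)$. Hence $v\in M$, and $v$ is the only site $(y,z)\in M$ with $y\geq x$ and $z\leq h(x)$. In particular $v+e_1$ and $v+e_2$ are not in $M$, and nor is $v+e_3$ if $h(x)\geq1$. The sites $v+e_4,\dots,v+e_d$ lie above the top level, as does $v+e_3$ if $h(x)=0$. So none of $v+e_1,\dots,v+e_d$ is in $M$, and $v$ is flippable.

If $v$ is tied, then $M'\in\cK$, and all of $v-e_1,\dots,v-e_d$ belong to~$M'$. Since $v-e_3=(x,h(x)+1)$, we obtain $h_{M'}(x)=h_M(x)+1$. Now let $y\neq x$. Removing $v$ can affect $h(y)$ only if $y\leq x$. In that case $y\leq x-e_i$ for some $i\in\{1,2\}$, and the site $v-e_i\in M'$ has the same depth as $v$, so $h(y)$ is unchanged.
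\end{proof}

When $v$ is tied, we call the move from $M$ to $M'$ in Lemma~\ref{le:step} an \emph{$x$-step}. At most one $x$-step leaves any element of~$\cK$. At most one enters it, because $M=M'\cup\{(x,h_{M'}(x)-1)\}$. Hence, for each fixed $x$, the $x$-steps partition $\cK$ into maximal directed paths, possibly of length zero, which we call \emph{$x$-chains}. Along an $x$-chain, $h(x)$ increases by $1$ at each step, while $a(x)$ and $b(x)$ stay constant.

\subsection{Short and long columns}\label{se:columns}

We shall apply the following one-dimensional inequality to each chain. Its important feature is that there is an error term only when $\ell=1$.

\begin{lemma}\label{le:column}
Let $\ell\in\{1,2,\dots\}\cup\{\infty\}$ and $0<\eta\leq10^{-5}k^{-2}$. Let $g_j$, for integers $0\leq j\leq\ell$, be real numbers, finitely many of them non-zero. Then
\[
\eta\sum_{j=0}^{\ell}\bigl(2\rho^j-1-\rho^\ell\bigr)g_j^2
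\leq\sum_{0\leq j<\ell}(g_j-g_{j+1})^2+\mathbf{1}_{\{\ell=1\}}\frac{4\eta^2}{k^2}\sum_{j=0}^{\ell}g_j^2.
\]
\end{lemma}

\begin{proof}
Write $w_j=2\rho^j-1-\rho^\ell$ and $n=\min\{\ell,4k\}$. If $j>4k$ then $w_j<0$, so we may discard the terms with $j>n$ from the left-hand side. Let
\[
\gamma:=-\frac{1}{n+1}\sum_{j=0}^n w_j.
\]
If $\ell=1$ then $\gamma=0$. We claim that if $\ell\geq2$ then
\begin{equation}\label{eq:gamma}
\gamma\geq\frac{n^2}{700k^2}.
\end{equation}
Suppose first that $\ell=n$. The function $y\mapsto e^{-y/k}$ has second derivative at least $e^{-4}k^{-2}$ on $[0,n]$, so at the point $j$ it lies below its chord by at least $e^{-4}j(n-j)/(2k^2)$. Over $0\leq j\leq n$, the average value of the chord is $(1+\rho^n)/2$, and that of $j(n-j)$ is $n(n-1)/6\geq n^2/12$. Hence $\gamma\geq n^2/(12e^4k^2)$, which implies~\eqref{eq:gamma}. Suppose instead that $\ell>n=4k$. Since $\sum_{j\geq0}\rho^j\leq k+1$, we have $\gamma\geq1-2(k+1)/(4k+1)\geq1/5$, and again \eqref{eq:gamma} holds.

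Now let $F_j=\sum_{i=0}^j(w_i+\gamma)$, so that $F_n=0$. For $i\leq n$ we have $|w_i+\gamma|\leq w_0-w_n\leq2n/k$, and so $|F_j|\leq2n^2/k$ for $j<n$. Summing by parts, and using $uv\leq u^2+v^2/4$, we obtain
\begin{align*}
\eta\sum_{j=0}^n(w_j+\gamma)g_j^2
&=\sum_{j=0}^{n-1}\eta F_j(g_j-g_{j+1})(g_j+g_{j+1})\\
&\leq\sum_{j=0}^{n-1}(g_j-g_{j+1})^2+\frac{4\eta^2n^4}{k^2}\sum_{j=0}^n g_j^2.
\end{align*}
If $\ell=1$ this is the required inequality. If $\ell\geq2$, then $4\eta n^2\leq64\cdot10^{-5}<1/700$, so by~\eqref{eq:gamma} we have $4\eta^2n^4/k^2\leq\eta\gamma$. The last term on the right is then at most the term $\eta\gamma\sum_{j\leq n} g_j^2$ on the left, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:key}]
Both $\cE(f)$ and $\|f\|^2$ are sums over the components of $(\Omega,\sim)$, so we may assume that $f$ is supported on a single component~$\cK$. Let $\kappa:=10^{-5}k^{-2}$.

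Fix $x\in\Z^2$ and an $x$-chain $N_0,\dots,N_m$. Let $z=h_{N_0}(x)$, and let $a$ and $b$ be the common values of $a(x)$ and $b(x)$ on the chain, so that $a\leq z\leq b$. If $z=b$, which includes the case $z=\infty$, then $m=0$ and $\Delta_x(N_0)\leq0$. We discard such chains.

Otherwise, let $\ell=b-z\in\{1,2,\dots\}\cup\{\infty\}$. Then $m\leq\ell$, and since $a\leq z$,
\[
\Delta_x(N_j)\leq\rho^z\bigl(2\rho^j-1-\rho^\ell\bigr)\qquad\text{for }0\leq j\leq m.
\]
Apply Lemma~\ref{le:column} with $\eta=\kappa\rho^z$, taking $g_j=f(N_j)$ for $j\leq m$ and $g_j=0$ for $j>m$. This gives
\begin{multline}\label{eq:chain}
\kappa\sum_{j=0}^m\Delta_x(N_j)f(N_j)^2
\leq\sum_{j=0}^{m-1}\bigl(f(N_j)-f(N_{j+1})\bigr)^2+\mathbf{1}_{\{m<\ell\}}f(N_m)^2\\
+\mathbf{1}_{\{\ell=1\}}\frac{4\kappa^2\rho^{2z}}{k^2}\sum_{j=0}^m f(N_j)^2.
\end{multline}

We sum~\eqref{eq:chain} over all $x$ and all $x$-chains that were not discarded. By Lemma~\ref{le:count}, the left-hand sides add up to at least $\kappa\|f\|^2$.

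On the right, a pair $M\sim M'$ is an $x$-step for at most one~$x$. If $m<\ell$, then $h_{N_m}(x)<b$ and yet no $x$-step leaves $N_m$. By Lemma~\ref{le:step}, the site $(x,z+m)$ is then unstable in~$N_m$. Different values of $x$ give different unstable sites, so the first two terms on the right add up to at most $\cE(f)$.

For the third term, let $W(M)$ be the sum of $\rho^{2z}$ over all pairs $(x,z)$ such that, in the configuration $M$, the point $x$ is a corner of $I_z$ and the site $(x,z)$ is flippable. Consider a chain with $\ell=1$. In $N_0$, the point $x$ is an outer corner of $I_z$, and $(x,z)$ is flippable by Lemma~\ref{le:step}. If $m=1$, then in $N_1$ the point $x$ is an inner corner of $I_z$, and $(x,z)$ is tied. Each $M\in\cK$ lies on exactly one $x$-chain for each $x$, so we conclude that
\begin{equation}\label{eq:total}
\kappa\|f\|^2\leq\cE(f)+\frac{4\kappa^2}{k^2}\sum_{M\in\cK}W(M)f(M)^2.
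\end{equation}
If $W(M)\leq4k^4$ for all $M\in\cK$, then the last term is at most $\kappa\|f\|^2/2$, and so
\begin{equation}\label{eq:final}
\cE(f)\geq\frac{10^{-5}}{2k^2}\|f\|^2.
\end{equation}

It remains to choose~$k$. Every flippable site is an endpoint of at least $d$ boundary edges, so $W(M)\leq2|\partial M|/d\leq P$. Hence \eqref{eq:final} holds with $k=\lceil P^{1/4}\rceil\leq2P^{1/4}$, which proves the first assertion. If $\Lambda=[L]^d$, then each layer has at most $L$ outer corners and fewer than $L$ inner corners, so $W(M)\leq2L(k+1)\leq4kL$. Hence \eqref{eq:final} also holds with $k=\lceil L^{1/3}\rceil\leq2L^{1/3}$, which proves the second.
\end{proof}

\section{Proofs of main results}\label{se:proofs}

In this section, implied constants depend only on $d$ and~$\alpha$. We begin with Theorem~\ref{th:extremal}. Passing from an $\ell^2$ bound to a bound for a given initial set costs a factor comparable to a power of the number of configurations, which is $P^{O(P)}$. We cannot afford to pay this each time the perimeter falls. By weighting each configuration according to its perimeter, we pay it only once.

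\begin{proof}[Proof of Theorem~\ref{th:extremal}]
We may assume that $M_0\neq\emptyset$. In case~(i), let $\Lambda\supset M_0$ be given by Lemma~\ref{le:closure}, and let $\lambda=10^{-6}P^{-1/2}$. In case~(ii), let $\Lambda=[L]^d$, $P=2dL^{d-1}$ and $\lambda=10^{-6}L^{-2/3}$. In both cases $|\Lambda|\leq P^2$, the process stays in $\Omega$ until it is absorbed at $\emptyset$, and $\cE(f)\geq\lambda\|f\|^2$ for all $f$, by Lemma~\ref{le:key}.

Define $\varepsilon\in(0,1)$ by $\varepsilon^4P^2=\alpha\lambda/2$, and note that $1/\varepsilon=P^{O(1)}$. For $M\in\Omega$, let $u_t(M)$ be the probability that the process started from $M$ is non-empty at time $t$, and let
\[
f_t(M):=\varepsilon^{|\partial M|}u_t(M).
\]
Write $M\to M'$ if $M'\in\Omega$ is obtained from $M$ by flipping an unstable site. In that case $|\partial M'|\leq|\partial M|-2$. Since $f_t\geq0$, the backward equation for $u_t$ gives
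\[
\frac{d}{dt}f_t(M)\leq\alpha\sum_{M'\sim M}\bigl(f_t(M')-f_t(M)\bigr)-s(M)f_t(M)+\varepsilon^2\sum_{M':\,M\to M'}f_t(M').
\]
Multiply by $2f_t(M)$, sum over $M\in\Omega$, and use the inequality
\[
2\varepsilon^2f_t(M)f_t(M')\leq f_t(M)^2+\varepsilon^4f_t(M')^2.
\]
For each $M$ there are at most $s(M)$ sets $M'$ with $M\to M'$, and for each $M'$ there are at most $|\Lambda|\leq P^2$ such sets~$M$. As $\alpha\leq1$, we obtain
\[
\frac{d}{dt}\|f_t\|^2\leq-\alpha\cE(f_t)+\varepsilon^4P^2\|f_t\|^2\leq-\frac{\alpha\lambda}{2}\|f_t\|^2.
\]

A finite set is determined by its boundary edges. For $M\in\Omega$, these are at most $P$ of the at most $2dP^2$ edges that meet~$\Lambda$. Therefore $\|f_0\|^2\leq|\Omega|\leq(2dP^2+1)^P$, and
\[
u_t(M_0)\leq\varepsilon^{-P}\|f_t\|\leq\varepsilon^{-P}(2dP^2+1)^{P/2}e^{-\alpha\lambda t/4}
=\exp\bigl(O(P\log P)-\alpha\lambda t/4\bigr).
\]
This proves both parts.
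\end{proof}

To prove Theorem~\ref{th:main}, we first run the dynamics for a polylogarithmic time. By Theorem~\ref{th:FSS} and the independence of distant regions, it is then extremely unlikely that many $-$ spins remain within reach of the origin. Theorem~\ref{th:extremal} deals with those that do remain, however they are arranged.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $p_0$ be given by Theorem~\ref{th:FSS}, let $p>p_0$, and let $t$ be large. Set
\[
t_0=(\log t)^{4d},\qquad r=\lceil15dt_0\rceil,\qquad R=\lceil15dt\rceil,\qquad P=\frac{t^{2/3}}{\log t},\qquad m=\biggl\lfloor\frac{P}{2d|B_{2r}|}\biggr\rfloor.
\]
Call a site $x$ \emph{bad} if it is $r$-exposed during $[0,t_0]$ or if $x\in M_{t_0}$. By Lemma~\ref{le:speed}, this event depends only on the initial spins and marked rings in $B_r(x)$. By the same lemma and Theorem~\ref{th:FSS}, its probability is at most $e^{-r}+e^{-(\log t)^2}\leq2e^{-(\log t)^2}$.

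Let $A=M_{t_0}\cap B_R$. If $|A|>m|B_{2r}|$, then we can greedily choose $m$ bad sites in $B_R$ at pairwise distances greater than~$2r$. Sites this far apart are bad independently, so
\[
\P_p\bigl(|A|>m|B_{2r}|\bigr)\leq\Bigl(2|B_R|e^{-(\log t)^2}\Bigr)^m\leq e^{-m}.
\]

Suppose then that $|A|\leq m|B_{2r}|$, so that $|\partial A|\leq P$. Let $(M'_s)_{s\geq t_0}$ be the process started from $A$ at time $t_0$ and driven by the same marked rings. By Theorem~\ref{th:extremal}(i), conditionally on the history up to time $t_0$, the probability that $M'_t\neq\emptyset$ is at most
\[
\exp\Bigl(Ct^{2/3}-c(t-t_0)t^{-1/3}\sqrt{\log t}\Bigr)\leq\exp\bigl(-t^{2/3}\bigr).
\]
By Lemma~\ref{le:speed}, the sets $M_t$ and $M'_t$ agree at the origin unless the origin is $R$-exposed during $[t_0,t]$, which has probability at most $e^{-R}$. Since $m$ has order $t^{2/3}/(\log t)^{4d^2+1}$, we have shown that
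\begin{equation}\label{eq:onetime}
\P_p(0\in M_t)\leq e^{-m}+\exp\bigl(-t^{2/3}\bigr)+e^{-R}\leq\exp\biggl(-\frac{t^{2/3}}{(\log t)^{4d^2+2}}\biggr)
\end{equation}
for all sufficiently large~$t$.

Finally, suppose that the origin is $-$ at some time in $[t+j-1,t+j]$. With probability $1/e$, its clock does not ring during the unit of time following the first such moment, and then $0\in M_{t+j}$. Hence
\[
\P_p(T_0>t)\leq e\sum_{j\geq1}\P_p(0\in M_{t+j}).
\]
The theorem now follows from~\eqref{eq:onetime}, since $4d^2+2<5d^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:torus}]
Each site is, independently with probability $(1-p)/n$, initially $-$ and without a ring before time $\log n$. With probability tending to $1$ there is such a site, which gives the lower bound.

For the upper bound, let $t=(\log n)^{3/2}(\log\log n)^{8d^2}$ and $R=\lceil15dt\rceil$. When $n$ is large, the balls of radius $R$ in $\T_n^d$ and in $\Z^d$ are isomorphic. By Lemma~\ref{le:speed}, a given site of the torus is therefore $-$ at time $t$ with probability at most $\P_p(0\in M_t)+e^{-R}$. This is $o(n^{-d})$ by~\eqref{eq:onetime}, and a union bound completes the proof.
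\end{proof}

\section{Possible generalizations and conjectures}\label{se:open}

\emph{The true exponent.} We expect the lower bound in Remark~\ref{re:short} to give the correct exponent, in agreement with the heuristics of~\cite{HF}.

\begin{conjecture}\label{conj:one}
If $d\geq3$ and $p<1$ is sufficiently close to $1$, then $\P_p(T_0>t)=\exp(-t^{1-o(1)})$.
\end{conjecture}

Section~\ref{se:proofs} uses the corner count only through Lemma~\ref{le:key}. If the factor $P^{-1/2}$ in that lemma could be replaced by $P^{-\beta}$, then the same proofs would give the exponent $1/(1+\beta)$. Conjecture~\ref{conj:one} would therefore follow from the next, purely combinatorial, statement.

\begin{conjecture}
If $d\geq3$, then $\cE(f)\geq P^{-o(1)}\|f\|^2$ for all $f\colon\Omega\to\R$, uniformly in~$\Lambda$.
\end{conjecture}

Our argument stops at $\beta=1/2$ because columns of length about $k$ force the restriction $\eta=O(k^{-2})$ in Lemma~\ref{le:column}. To go further one could try to show that long columns are rare near the top of the set.

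\emph{Concentration.} For bootstrap percolation with $p$ tending to $1$ quickly enough, a stability theorem and the Stein--Chen method locate the percolation time to within two values~\cite{BHSU}. A comparable sharpening of Corollary~\ref{co:torus} would seem to require a description of the sets that are most likely to survive for a long time. It would be interesting to know whether, for $d\geq3$, the time $T(\T_n^d)$ has order $\log n$.

\end{document}
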